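\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\ord}{ord}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Recognisability of the classical groups]{Recognisability of the classical groups by element orders that are products of at most three primes}
\author{Claude}
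\date{Autonomous unpublished manuscript}

\begin{abstract}
The prime graph of a finite group records which products of at most two distinct primes are element orders. For a classical group, this graph need not determine the type of the group, and its automorphisms need not fix the characteristic. We show that a third prime removes both defects. Let $G$ be a finite simple classical group of sufficiently large rank, and let $H$ be a finite group in which the same products of at most three distinct primes occur as element orders. If $H$ is simple, then $H\cong G$. For arbitrary $H$, we prove that $G\le H\le\Aut(G)$, provided that $G$ lies outside certain explicit families. For these groups, the theorem that classical groups are almost recognisable by their element orders therefore holds with all but the simplest orders discarded. The main step does not use the values of the primes: the characteristic can be read off from the unlabelled simplicial complex that they form.
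\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Throughout, ``group'' means ``finite group''.

The \emph{prime graph} $\Gamma(G)$ of a group $G$ has the prime divisors of $|G|$ as vertices, with $r$ adjacent to $s$ when $rs$ is an element order. Cameron and Maslova~\cite{CM} proved that a group sharing its prime graph with only finitely many groups is almost simple. They asked which almost simple groups are determined by their graphs, with or without the vertex labels. Lee and Popiel~\cite{LP} answered the unlabelled question for the sporadic simple groups, and Chen, Maslova and Zinov'eva~\cite{CMZ} did so for ${}^2\mathrm{E}_6(2)$ and seven of the groups $\mathrm{E}_8(q)$. For classical groups of large rank, the published results known to us concern special ranks or fields, even with labels; see the survey in~\cite{CM}.

Much more is known if one is given the \emph{spectrum}, that is, the set of all element orders. Vasil'ev~\cite{V15} and Grechkoseeva and Vasil'ev~\cite{GV} proved that if $G$ is a simple classical group of large rank, then every group with the same spectrum lies between $G$ and $\Aut(G)$. The recognition problem for spectra has now been solved for all simple groups by Grechkoseeva, Staroletov and Vasil'ev~\cite{GSV}. The hardest step is to exclude a composition factor of Lie type in the wrong characteristic. This is done by comparing the sizes of element orders, and the prime graph gives no control over those sizes.

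The prime graph also has two concrete defects. First, $\Gamma(\PSp_{2n}(q))=\Gamma(\Omega_{2n+1}(q))$. Second, if $n$ is even, then every permutation of the prime divisors of $q(q^2-1)$ extends to an automorphism of $\Gamma(\PSp_{2n}(q))$, so adjacency does not single out the characteristic. It is natural to ask how much must be added to the prime graph in order to recover the group.

The \emph{prime simplicial complex} $\Pi(G)$ has as its faces the sets of primes whose product is an element order of $G$. It was proposed by Cameron, and recognisability by $\Pi(G)$ has been studied by Lee and Rekv\'enyi~\cite{LR}. We use only the subcomplex $\Pi_3(G)$ of faces with at most three vertices. Thus $\Pi_3(G)$ is the prime graph together with a record of which of its triangles come from a single element.

The simple classical groups are
\[
\PSL_n^\eps(q)\ \text{(type A)},\quad \Omega_{2n+1}(q),\ q\text{ odd (type B)},\quad \PSp_{2n}(q)\ \text{(type C)},\quad \mathrm{P}\Omega_{2n}^\eps(q)\ \text{(type D)},
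\]
where $\eps=\pm1$, $\PSL^+=\PSL$ and $\PSL^-=\PSU$. In every case we call $n$ the \emph{rank}. We call such a group \emph{degenerate} if there is $k\in\{n-1,n\}$ such that the odd part of $k$ is $1$ or a prime, and $q^k-1$ or $q^{2k}-1$ has exactly one primitive prime divisor. The ranks for which this can happen have density zero. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ with the following property. Let $G$ be a simple classical group of rank $n\ge n_0$ over $\F_q$, where $q=p^f$ with $p$ prime, and let $H$ be a group with $\Pi_3(H)=\Pi_3(G)$. If $G$ is degenerate, assume that $H$ has trivial soluble radical. Then $H/O_p(H)$ is almost simple with socle isomorphic to $G$. Moreover,
\[
G\le H\le\Aut(G)
\]
up to isomorphism, except possibly when $G$ is symplectic and either $p=2$, or $p=3$ and $f$ is divisible by every odd prime less than $n/2$.
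\end{theorem}

Vasil'ev has asked whether the number of simple groups with a given prime graph is bounded \cite[Problem~16.26]{Kou}. With three primes and in large rank, we obtain uniqueness, with no exceptions.

\begin{corollary}\label{cor:simple}
If $G$ is a simple classical group of rank at least $n_0$ and $H$ is a simple group with $\Pi_3(H)=\Pi_3(G)$, then $H\cong G$.
\end{corollary}

The central part of the proof takes place in the unlabelled setting of~\cite{LP}.

\begin{theorem}\label{thm:char}
Let $G$ be a simple classical group of rank at least $n_0$ in characteristic $p$, let $H$ be a group, and let $\psi\colon\Pi_3(G)\to\Pi_3(H)$ be an isomorphism of abstract simplicial complexes. If $G$ is degenerate, assume that $H$ has trivial soluble radical. Then $H/O_{\psi(p)}(H)$ is almost simple, and its socle is a classical group in characteristic $\psi(p)$.
\end{theorem}

By the two defects noted above, none of these three statements holds for the prime graph. Some exceptions in Theorem~\ref{thm:main} are also unavoidable, even if the whole complex is given.

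\begin{theorem}\label{thm:unrec}
Let $n\ge3$. Suppose that $G=\PSp_{2n}(q)$ with $q$ even, or that $G=\PSL_n(q)$ with $q>2$ and $(q^n-1)/(q-1)$ prime. Then there are infinitely many pairwise non-isomorphic groups $H$ with $\Pi(H)=\Pi(G)$.
\end{theorem}

\begin{remark}
The linear groups in Theorem~\ref{thm:unrec} are degenerate. We do not claim that every group excluded in Theorem~\ref{thm:main} is a genuine exception. We have not computed $n_0$, and we do not determine in general which groups between $G$ and $\Aut(G)$ occur; see, however, Remark~\ref{rem:prime}.
\end{remark}

\section{Preliminaries}\label{s:prelim}

We write $\pi(G)$ for the set of prime divisors of $|G|$ and $R(G)$ for the soluble radical. The largest size of a coclique in $\Gamma(G)$ is denoted by $t(G)$, and that of a coclique containing $r$ by $t(r,G)$. A \emph{face of $G$} is a face of $\Pi(G)$. Every face of a section of $G$ is a face of $G$. The multiplicative order of $a$ modulo a prime $r$ is $\ord_r(a)$, and $r$ is a \emph{primitive prime divisor} of $a^k-1$ if $\ord_r(a)=k$. By Zsigmondy's theorem~\cite{Zs}, such a prime exists whenever $a\ge2$, $k\ge3$ and $(a,k)\ne(2,6)$. All constants implied by $O(\cdot)$ are absolute. Outside Section~\ref{s:unrec}, the ranks of the simple classical groups under discussion are assumed to be sufficiently large.

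Our starting point is a theorem of Vasil'ev~\cite{V05}, in the form given by Vasil'ev and Gorshkov \cite[Theorem~1]{VG}. The exceptional case of that theorem has $t(H)=3$, so we omit it. Recall that a group with $t(H)\ge3$ is insoluble, and hence has even order.

\begin{theorem}\label{thm:V}
Let $H$ be a group with $t(H)\ge4$ and $t(2,H)\ge2$. Then $H/R(H)$ is almost simple, with socle $S$ say, and the following statements hold.
\begin{itemize}
\item[(i)] A coclique of size at least $3$ in $\Gamma(H)$ contains at most one prime dividing $|H|/|S|$.
\item[(ii)] No odd prime that is non-adjacent to $2$ in $\Gamma(H)$ divides $|H|/|S|$.
\end{itemize}
\end{theorem}

For the rest of this section, $X$ is a simple classical group of rank $n$ over $\F_q$, with $q=p^f$. Its universal cover $\hat X$ is the corresponding group of simply connected type. The weight defined next is essentially the function $\varphi(r,X)$ of~\cite{V15}.

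\begin{definition}
Let $r\ne p$ be an odd prime. Its \emph{index} $i$ is $\ord_r(\eps q)$ in type A and $\ord_r(q)$ otherwise. Its \emph{weight} $w(r)$ and \emph{sign} $\delta(r)$ are given by
\[
(w(r),\delta(r))=\begin{cases}(i,+1)&\text{in type A, or if $i$ is odd},\\ (i/2,-1)&\text{otherwise}.\end{cases}
\]
We also put $w(2)=w(p)=1$. A \emph{class} is the set of all odd primes with a given index. We say that $r$ \emph{merges into} $s$ if $w(r)$ divides $w(s)$ and $\delta(r)^{w(s)/w(r)}=\delta(s)$. We call $r$ \emph{principal} if $w(r)\ge7$ and $\ord_r(p)=f\ord_r(q)$.
\end{definition}

By Zsigmondy's theorem, every class of weight at least $7$ contains a principal prime. A principal prime exceeds $f$, so it does not divide $|\Out(X)|$. In type A there is one class of each weight. In the other types there are two classes of each odd weight, one of each sign, and there is one class of each even weight, of sign $-1$. The average number of classes per weight is therefore
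\[
c_X=1\ \text{ in type A},\qquad c_X=3/2\ \text{ otherwise}.
\]
The set $\pi(X)$ consists of all primes of weight at most $n$, except that in type D the primes of weight $n$ and sign $-\eps$ are absent.

A \emph{block of size $k$ and sign $\delta$} is a subspace of the natural module of the following kind. In type A it has dimension $k$, is non-degenerate if $X$ is unitary, and carries a cyclic torus of order $q^k-\eps^k$. In the other types it is non-degenerate of dimension $2k$, has type $\delta$ if $X$ is orthogonal, and carries a cyclic torus of order $q^k-\delta$. Sums of blocks are understood to be direct, and orthogonal if there is a form. A \emph{block for $r$} is one of size $w(r)$ and sign $\delta(r)$. The order of its torus is divisible by every prime that merges into $r$.

The following lemma is part of the adjacency criteria of Vasil'ev and Vdovin \cite{VV05,VV11}; see also \cite[Section~2.2]{GSV}.

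\begin{lemma}\label{lem:adj}
Let $r,s\in\pi(X)$ be distinct, with $w(r)\le w(s)$.
\begin{itemize}
\item[(i)] If $w(r)+w(s)\le n-4$, or if $w(r)\ge2$ and $r$ merges into $s$, then $r$ and $s$ are adjacent.
\item[(ii)] Suppose that $w(r)\ge2$ and $r$ does not merge into $s$. Then $r$ and $s$ are adjacent if $w(r)+w(s)<n$, and non-adjacent if $w(r)+w(s)>n$. If $w(r)+w(s)=n$ and $w(r)\ne w(s)$, then they are non-adjacent exactly when $X$ has type $\mathrm{D}$ and $\delta(r)\delta(s)\ne\eps$.
\item[(iii)] Two primes in the same class of weight greater than $n/2$ have the same neighbours, apart from each other.
\item[(iv)] Every vertex of $\Gamma(X)$ has a non-neighbour of weight at least $n-1$.
\end{itemize}
\end{lemma}

The next lemma supplies the non-faces of size three that we need.

\begin{lemma}\label{lem:triple}
Let $\sigma\subseteq\pi(X)$ be a non-empty set of primes whose weights are distinct and at least $2$, the largest being less than twice the smallest. Let $W$ be the sum of these weights. If $\sigma$ is a face of $X$, then $W\le n$. If $\sigma\cup\{p\}$ is a face of $X$, then $W\le n-1$, and $W\le n-2$ in types $\mathrm{A}$ and $\mathrm{D}$.
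\end{lemma}

\begin{proof}
Let $g$ be an element whose order is the product of the primes in $\sigma$, lifted to a matrix of the same order. The natural module is the sum of the fixed space of $g$ and some minimal $g$-invariant blocks. If $g$ has order divisible by $r$ on one of these blocks, then $w(r)$ divides its size $k$. Suppose that this happens for $j$ primes $r\in\sigma$. The $j$ integers $k/w(r)$ are distinct and the largest is less than twice the smallest, so they are all at least $j$. Hence $k$ is at least the sum of these $j$ weights. It follows that any collection of these blocks on which $\langle g\rangle$ acts faithfully has total size at least $W$. In particular, $W\le n$.

Suppose that $g$ commutes with an element of order $p$ in $X$. By the structure of centralisers of semisimple elements, there are two possibilities. The first is that two of the blocks are isomorphic as $\langle g\rangle$-modules; then one of them, which has size at least $2$, can be discarded. The second is that the fixed space accounts for at least $1$ of the rank in types B and C, and for at least $2$ in types A and D. The second assertion follows in both cases.
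\end{proof}

As in~\cite{V15}, weights can be estimated from the unlabelled graph by means of cocliques.

\begin{lemma}\label{lem:coclique}
We have $t(X)=c_Xn/2+O(1)$, and the following statements hold for $x\in\pi(X)$.
\begin{itemize}
\item[(i)] $t(x,X)=c_X\min\{w(x),n/2\}+O(1)$. Up to $O(1)$, this size is attained by a coclique consisting of $x$ and principal primes.
\item[(ii)] A coclique consisting of neighbours of $x$ has size at most $c_X\max\{n/2-w(x),0\}+O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:adj}(i), a coclique contains at most one prime of weight at most $n/2-2$, and at most one prime from each class of larger weight. So, up to $O(1)$, we need only consider classes with weights in $(n/2,n)$. Primes from distinct such classes are non-adjacent. By Lemma~\ref{lem:adj}(i) and~(ii), with $O(1)$ exceptions, such a class consists of neighbours of $x$ if its weight is less than $n-w(x)$, and of non-neighbours otherwise. Here we use the fact that $(n-w(x),n)$ contains at most one multiple of $w(x)$. All of the assertions follow by counting classes.
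\end{proof}

We turn to fixed vectors of elements of prime order. We use the following theorem of Hall--Higman type; see \cite[Lemma~3.6]{V15}.

\begin{lemma}\label{lem:HH}
Let $b$ and $r$ be distinct primes, let $Q$ be a $b$-group, and let $g$ be an automorphism of $Q$ of order $r$. Suppose that $Q{:}\langle g\rangle$ acts faithfully on a vector space of positive characteristic other than $b$, and that $g$ fixes no non-zero vector. Then $C_Q(g)\ne1$, $Q$ is non-abelian, $b=2$, and $r$ is a Fermat prime.
\end{lemma}

The \emph{anisotropic class} of $X$ consists of the primes $r$ with $\ord_r(q)=j$. Here $j=n$ for $\PSL_n(q)$; $j=2n-2$ for $\mathrm{P}\Omega_{2n}^+(q)$, and for $\PSU_n(q)$ with $n$ even; and $j=2n$ otherwise.

\begin{lemma}\label{lem:cross}
Let $V$ be a non-trivial irreducible $\overline{\F}_\ell\hat X$-module, where $\ell\ne p$. Let $r\in\pi(X)\setminus\{\ell\}$ have weight at least $3$, and suppose that no element of order $r$ fixes a non-zero vector of $V$. Then
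\begin{itemize}
\item[(i)] $r$ belongs to the anisotropic class; and
\item[(ii)] every neighbour $s\ne\ell$ of $r$ in $\Gamma(X)$ has weight at most $2$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (i) fails. By \cite[Lemmas~3.7 and~3.8]{V15}, $X$ has a subgroup $Q{:}\langle g\rangle$, with $Q$ a $p$-group, $|g|=r$ and $[Q,g]\ne1$, for which the conclusion of Lemma~\ref{lem:HH} is false. This subgroup lifts isomorphically to $\hat X$ and acts faithfully on $V$, a contradiction.

For (ii), suppose that $w(s)\ge3$, and choose commuting elements $g,h\in\hat X$ of orders $r$ and $s$. By (i), $g$ is regular semisimple and $T=C_{\hat X}(g)$ is a maximal torus. On the natural module, $T$ acts inside the product of the torus of a block for $r$ and a group of order dividing $q+1$. In particular, the Sylow $r$- and $s$-subgroups of $T$ are cyclic.

Let $\varphi$ be the Brauer character of $V$. By the theorem of Brou\'e and Michel~\cite{BM}, there is a semisimple $\ell'$-element $z$ of the dual group such that $\varphi$ is an integral combination of restrictions of characters $\chi$ in the Lusztig series $\mathcal{E}(\hat X,zz')$, where $z'$ runs over the $\ell$-elements centralising $z$. For regular $y\in T$ we have
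\[
\chi(y)=\sum_{\theta\in\mathrm{Irr}(T)}\langle\chi,R_T(\theta)\rangle\,\theta(y)
\]
by \cite[Corollary~7.6]{DL}. Hence there is a virtual character $\tau$ of $T$ that agrees with $\varphi$ on the regular $\ell'$-elements of $T$, and such that the $\ell'$-part of every constituent of $\tau$ has order $|z|$.

We claim that no prime in the anisotropic class divides $|z|$. Otherwise, the centraliser of $z$ is a torus dual to $T$. Each $\chi$ above is then an irreducible Deligne--Lusztig character $\pm R_T(\theta\theta')$, where $\theta$ corresponds to $z$ and $\theta'$ has $\ell$-power order. These characters agree on $\ell'$-elements, so $\varphi$ is a multiple of the restriction of $R_T(\theta)$. Since $r\le|T|\le(q+1)^n$ and $|\hat X|_{p'}\ge q^{n(n-1)/2}$, we obtain
\[
\frac{|\varphi(y)|}{\varphi(1)}\le\frac{2n|T|}{|\hat X|_{p'}}<\frac1r\qquad\text{for }1\ne y\in\langle g\rangle.
\]
Thus $\sum_{y\in\langle g\rangle}\varphi(y)\ne0$, and $g$ fixes a non-zero vector. This proves the claim.

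In particular, every constituent of $\tau$ is trivial on $g$. Let $y\in\langle h\rangle$. The elements $g^iy$ with $0<i<r$ are regular, and $C_V(g)=0$, so
\[
0=\sum_{i=0}^{r-1}\varphi(g^iy)=\varphi(y)+(r-1)\tau(y).
\]
Therefore $\varphi=-(r-1)\tau$ on $\langle h\rangle$. The constituents of $\tau$ restrict to characters of the same order on the cyclic Sylow $s$-subgroup of $T$, so either all or none of them are trivial on $h$. If all of them are, then the non-central element $h$ acts trivially on $V$, which is absurd. Hence none of them is. It follows that $s$ divides $|z|$ and that $C_V(h)=0$.

By the claim, $s$ is not in the class of $r$. So $w(s)$ is a proper divisor of $w(r)$, and the block for $r$ is a sum of at least two isomorphic minimal $h$-invariant blocks. It therefore contains a proper subspace $U$, totally singular if there is a form, on which $\langle h\rangle$ acts faithfully and irreducibly. As $w(s)\ge3$, the element $h$ has at least three distinct eigenvalues on $U$, or at least two in the unitary case. The stabiliser of $U$ has an abelian normal $p$-subgroup $Q$, consisting of the maps from the quotient by $U$ into $U$ in the linear case, and of the skew-Hermitian, symmetric or alternating tensors on $U$ in the unitary, symplectic or orthogonal case. The eigenvalues show that $[Q,h]\ne1$. Now Lemma~\ref{lem:HH} gives $C_V(h)\ne0$, a contradiction.
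\end{proof}

Our final preliminary lemma combines Steinberg's restriction and tensor product theorems with Premet's theorem~\cite{Pre}. The latter states that, under our hypothesis on $p$, a restricted irreducible module has the same set of weights as in characteristic zero. For earlier uses of weights to find fixed vectors, see~\cite{GT,Zav}.

\begin{lemma}\label{lem:weights}
Assume that $p$ is odd if $X$ has type $\mathrm{B}$ or $\mathrm{C}$. Every irreducible $\overline{\F}_p\hat X$-module is a tensor product of Frobenius twists of restricted modules $L(\lambda)$. If $\lambda$ is in the root lattice, then $0$ is a weight of $L(\lambda)$. Otherwise, $L(\lambda)$ has all the weights of the minuscule module whose highest weight is congruent to $\lambda$ modulo the root lattice.
\end{lemma}

\section{Proof of Theorem~\ref{thm:unrec} --- The unrecognisable groups}\label{s:unrec}

It suffices to find a prime $\ell\in\pi(G)$ and a non-zero $\F_\ell G$-module $V$ with the following property: if $g\in G$ has square-free order coprime to $\ell$ and $C_V(g)\ne0$, then $G$ has an element of order $\ell|g|$. Indeed, we then have $\Pi(V^j{:}G)=\Pi(G)$ for all $j\ge1$.

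\subsection{The case $G=\PSp_{2n}(q)$}
Take $\ell=2$ and let $V$ be the natural module. If $g$ has odd order and $C_V(g)\ne0$, then $g$ commutes with the transvection defined by any non-zero vector in $C_V(g)$.

\subsection{The case $G=\PSL_n(q)$}
Since $r=(q^n-1)/(q-1)$ is prime, $n$ is a prime not dividing $q-1$, and $G=\mathrm{PGL}_n(q)$. Let $\ell$ be a prime divisor of $q-1$, and let $V$ be the sum-zero submodule of the permutation module over $\F_\ell$ on the $r$ points of projective space. Elements of order $r$ permute these points regularly, so they fix no non-zero vector of $V$.

Let $g\ne1$ have square-free order coprime to $\ell$, with $|g|\ne r$. If a matrix representing $g$ is decomposable, then $g$ commutes with the element of order $\ell$ that is scalar on one summand and trivial on a complement. Otherwise, since $n$ is prime and $|g|\ne r$, the element $g$ is unipotent. We may then replace it by a transvection, which is decomposable.

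\section{Proof of Theorem~\ref{thm:char} --- Recognising the characteristic}\label{s:char}

Let $G$, $H$ and $\psi$ be as in Theorem~\ref{thm:char}, with $G$ of rank $n$ over $\F_q$. We transport weights, signs and classes from $\pi(G)$ to $\pi(H)$ along $\psi$, and speak of the \emph{$G$-weight} $w_G(x)$ and the \emph{$G$-class} of $x\in\pi(H)$. Thus Lemmas~\ref{lem:adj}--\ref{lem:coclique} apply to $\Pi_3(H)$, with $p^*:=\psi(p)$ in the role of $p$.

By Lemmas~\ref{lem:adj}(iv) and~\ref{lem:coclique}, Theorem~\ref{thm:V} applies to $H$. Write $K=R(H)$ and $\overline H=H/K$, and let $S$ be the socle of $\overline H$. Call a prime in $\pi(H)$ \emph{bad} if it divides $|H|/|S|$, and \emph{good} otherwise.

\begin{lemma}\label{lem:obs}
The following statements hold.
\begin{itemize}
\item[(i)] A set of good primes is a face of $H$ if and only if it is a face of $S$.
\item[(ii)] The bad primes of $G$-weight greater than $n/2$ lie in a single $G$-class.
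\item[(iii)] $t(H)\le t(S)+1$, and $t(x,H)\le t(x,S)+1$ for all $x\in\pi(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is clear. Two primes from distinct $G$-classes of weight greater than $n/2$ lie in a coclique of size $3$, so (ii) follows from Theorem~\ref{thm:V}(i). So does (iii).
\end{proof}

The coclique numbers of the sporadic groups and of the groups of Lie type of bounded rank are bounded~\cite{VV11}. By Lemma~\ref{lem:obs}(iii) and the classification of finite simple groups, $S$ is an alternating group of large degree or a classical group of large rank.

\subsection{The case $S=\Alt_m$}
We rule out this case using a configuration of four primes that was used in \cite{Sta,GS} to distinguish classical from alternating groups. The work lies in showing that these primes can be chosen to be good. Since $t(2,S)\le3$, we have $w_G(2)=O(1)$. So every bad prime of $G$-weight greater than $n/10$ divides $|K|$.

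Let $\pi_0$ be the set of prime divisors of $|K|$ with $G$-weight in $(n/10,n/2]$. Let $Q$ be a Hall $\pi_0$-subgroup of $K$ and let $N=N_H(Q)$, so that $H=KN$. By Lemma~\ref{lem:obs}(ii) and the prime number theorem, there is a good prime $r$ whose $G$-weight is a prime in $(0.9n,n)$. No prime in $\pi_0$ is adjacent to $r$. An element of order $r$ in $N$ therefore acts fixed-point freely on $Q$, and $Q$ is nilpotent by Thompson's theorem. In particular, $\pi_0$ is a face of $H$.

By Lemma~\ref{lem:triple}, at most two $G$-weights in $(0.42n,0.49n)$ occur in $\pi_0$. So there are good primes $z<z'$ with $G$-weights in this interval. They are adjacent, so $2z<m$, and $S$ has a subgroup $C_z\times C_z$ generated by two disjoint $z$-cycles. Its subgroups of order $z$ lie in two $S$-conjugacy classes. As $z$ does not divide $|K|$, it lifts to a subgroup $E$ of $N$ whose subgroups of order $z$ lie in two $N$-conjugacy classes. Since $E$ is not cyclic, for each $x\in\pi_0$ one of these subgroups centralises an element of order $x$ in $Q$. Since $Q$ is nilpotent, among any three primes in $\pi_0$ there are two, $x$ and $x'$, such that $\{z,x,x'\}$ is a face. Lemma~\ref{lem:triple} now shows that at most two $G$-weights in $(0.3n,n/3)$ occur in $\pi_0$.

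We can therefore choose integers $a<b$ in $(0.3n,n/3)$ and good primes $r_a,r_b,r_{3a},r_{3b}$ with the indicated $G$-weights, all of sign $-1$ if $G$ is not of type A. Then $r_a$ merges into $r_{3a}$ and $r_b$ merges into $r_{3b}$. On the other hand, $a\nmid3b$ and $b\nmid3a$, so $\{r_a,r_{3b}\}$ and $\{r_b,r_{3a}\}$ are not edges. In $\Alt_m$ this means that
\[
r_a+r_{3a}\le m,\quad r_b+r_{3b}\le m,\quad r_a+r_{3b}>m,\quad r_b+r_{3a}>m,
\]
which is impossible.

\subsection{The soluble radical}\label{ss:radical}
From now on, $S$ is a classical group of rank $m$ over $\F_u$, where $u=v^e$ with $v$ prime. We write $w_S$ and $\delta_S$ for weights and signs with respect to $S$, and speak of \emph{$S$-classes}. Our next aim is to show that $K$ is a $v$-group. The first step uses a minimal supplement, a standard device that also appears in~\cite{GS}.

\begin{lemma}\label{lem:module}
Suppose that $\ell\in\pi(K)$ has a good non-neighbour. Then there is a non-trivial irreducible $\overline{\F}_\ell\hat S$-module $V$ with the following property: if $r$ is a good non-neighbour of $\ell$ with $w_S(r)\ge3$, then no element of order $r$ in $\hat S$ fixes a non-zero vector of $V$.
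\end{lemma}

\begin{proof}
Let $P$ be a Sylow $\ell$-subgroup of $K$. By the Frattini argument, we can choose $M\le N_H(P)$ minimal subject to $MK/K=S$. By minimality, $D=M\cap K$ lies in the Frattini subgroup of $M$ and contains every proper normal subgroup of $M$. So $D$ is nilpotent and $M$ is perfect. Let $V$ be a composition factor of the $M$-module $(P/\Phi(P))\otimes\overline{\F}_\ell$, and let $M_1$ and $D_1$ be the images of $M$ and $D$ in $\mathrm{GL}(V)$.

If $r$ is a good non-neighbour of $\ell$, then the elements of order $r$ in $M$ act fixed-point freely on $P$, and hence on $V$. In particular, $M_1\ne1$, so $M_1/D_1\cong S$. Also, $D_1$ is an $\ell'$-group because $V$ is irreducible. Fix such a prime $r$ and an element $g\in M_1$ of order $r$.

Let $Q\le D_1$ be a normal subgroup of $M_1$ of prime power order, and suppose that $Q$ is abelian or has odd order. By Lemma~\ref{lem:HH}, $g$ centralises $Q$. As $g$ lies in no proper normal subgroup, $Q$ is central in $M_1$. If $|D_1|$ were even, then $Z(O_2(D_1))$ would be a non-trivial central subgroup, and $2$ would be adjacent to every odd prime in $\pi(S)$. This contradicts Theorem~\ref{thm:V}(ii). So $|D_1|$ is odd, and $D_1$ is central. Thus $M_1$ is a quotient of $\hat S$, and $V$ has the required property.
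\end{proof}

It follows that
\begin{equation}\label{eq:K}
t(\ell,H)=O(1)\qquad\text{for all }\ell\in\pi(K).
\end{equation}
For $\ell=v$ this is a consequence of Lemmas~\ref{lem:obs}(iii) and~\ref{lem:coclique}. For $\ell\ne v$, consider a coclique of size at least $3$ containing $\ell$. Its other members are good. By Lemmas~\ref{lem:module} and~\ref{lem:cross}(i), each of them has $S$-weight at most $2$ or lies in the anisotropic class of $S$. Each of these two sets of primes is a clique, so the coclique has size $3$.

Next we consider the prime divisors of $|\overline H/S|$. Those equal to $2$ or dividing $|Z(\hat S)|$ have $S$-weight $1$, and so satisfy $t(x,H)=O(1)$. We call the others \emph{field primes}. Let $x$ be a field prime. Then $x$ divides $e$, and we write $S_x$ for the simple group of the same type, sign $\eps$ and rank as $S$ over the field of order $u^{1/x}$. By \cite[Theorem~2.5.12 and Proposition~4.9.1]{GLS}, $\overline H\setminus S$ contains elements of order $x$, and each of them is conjugate to a field automorphism. Its centraliser in $S$ contains a copy of $S_x$ and has the same prime divisors as $S_x$. In particular,
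\begin{equation}\label{eq:field}
\sigma\cup\{x\}\text{ is a face of }H\text{ for every face }\sigma\text{ of }S_x.
\end{equation}
By a \emph{subfield prime for $x$} we mean a prime in $\pi(S_x)$ that is principal for $S_x$ and whose weight is coprime to $x$. It has the same index for $S$ as for $S_x$. So every $S$-class in $\pi(S)$ whose weight is at least $7$ and coprime to $x$ contains a subfield prime. A subfield prime exceeds $e/x$, so it divides $|\Out(S)|$ only if it equals $x$.

\begin{lemma}\label{lem:field}
Let $x$ be a field prime such that no subfield prime for $x$ divides $|K|$. Then $w_G(x)\le n/6+O(1)$.
\end{lemma}

\begin{proof}
Choose a subfield prime in each $S$-class whose weight lies in $(m/2,m)$ and is coprime to $x$, and discard $x$ if it occurs. The chosen primes are good, so they form a coclique in $\Gamma(H)$, and they are adjacent to $x$ by~\eqref{eq:field}. Since $x\ge3$, their number is at least
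\[
\tfrac23t(S)-O(1)\ge\tfrac23t(H)-O(1)=c_Gn/3-O(1).
\]
Now apply Lemma~\ref{lem:coclique}(ii) to $G$.
\end{proof}

\begin{lemma}\label{lem:vgroup}
$K$ is a $v$-group.
\end{lemma}

\begin{proof}
Suppose not. Then $K\ne1$, so $G$ is not degenerate. Let $\ell\in\pi(K)\setminus\{v\}$. By Lemma~\ref{lem:adj}(iv), $\ell$ has a non-neighbour $r$ with $k:=w_G(r)\in\{n-1,n\}$. We first show that $r$ is bad.

Suppose that $r$ is good. Since $t(r,S)\ge t(r,H)-1$ is large, so is $w_S(r)$. By Lemmas~\ref{lem:module} and~\ref{lem:cross}, $r$ is in the anisotropic class of $S$, and all of its neighbours in $\Gamma(S)$ have $S$-weight at most $2$. In particular, $r$ is the only member of its $S$-class, so it is principal for $S$. Hence $\ord_r(v)\ge em$. If $x$ is a field prime, then $\ord_{r'}(v)\le2em/3$ for all $r'\in\pi(S_x)\setminus\{v\}$, so $r\notin\pi(S_x)$.

It follows that every neighbour $y$ of $r$ in $\Gamma(H)$ divides $|K|$ or has $S$-weight at most $2$. By \eqref{eq:K} and Lemma~\ref{lem:obs}(iii), $t(y,H)=O(1)$, and so $w_G(y)=O(1)$. Thus $r$ is the only member of its $G$-class. If the odd part of $k$ were composite, with least prime divisor $b$, then a prime of $G$-weight $k/b\ge\sqrt k$ would merge into $r$, which is impossible. In type A the same argument shows that $k$ itself is prime. So $\psi^{-1}(r)$ is the unique primitive prime divisor of $q^k-1$ or of $q^{2k}-1$, and $G$ is degenerate, a contradiction.

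We have shown that every prime in $\pi(K)\setminus\{v\}$ has a bad non-neighbour of $G$-weight at least $n-1$. By Lemmas~\ref{lem:obs}(ii) and~\ref{lem:adj}(iii), a single such prime $x$ is non-adjacent to all of $\pi(K)\setminus\{v\}$. As $t(x,H)$ is large, $x$ is a field prime and does not divide $|K|$. The subfield primes for $x$ differ from $v$ and are equal or adjacent to $x$, so none of them divides $|K|$. This contradicts Lemma~\ref{lem:field}.
\end{proof}

By Lemma~\ref{lem:vgroup}, Lemma~\ref{lem:field} applies to every field prime. Hence
\begin{equation}\label{eq:good}
\text{every prime }x\in\pi(H)\text{ with }w_G(x)>n/5\text{ is good.}
\end{equation}
Moreover, the primes in $\pi(S)$ that are principal for $S$ are good. By Lemmas~\ref{lem:coclique} and~\ref{lem:obs}, we therefore have $t(H)=t(S)+O(1)$, and $t(x,H)=t(x,S)+O(1)$ for good $x$. That is,
\begin{equation}\label{eq:scale}
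c_Gn=c_Sm+O(1),\qquad
\min\Big\{\frac{w_G(x)}n,\frac12\Big\}=\min\Big\{\frac{w_S(x)}m,\frac12\Big\}+O\Big(\frac1n\Big)\quad\text{for good }x.
\end{equation}

\subsection{The image of the characteristic}
It remains to show that $p^*=v$. The idea is that an element whose two blocks fill the natural module commutes with no element of order $p$, whereas a prime other than the characteristic can be absorbed into one of the blocks.

Call $r\in\pi(H)$ a \emph{middle prime} if $0.36n<w_G(r)<0.48n$. A \emph{partner} of a middle prime $r$ is a neighbour $s$ of $r$ such that $w_G(r)+w_G(s)\in\{n-1,n\}$ and $\{p^*,r,s\}$ is not a face. Lemmas~\ref{lem:adj}(ii) and~\ref{lem:triple} give the following.
\begin{itemize}
\item[(P1)] Every middle prime $r$ has a whole $G$-class of partners. We take a class of weight $n-w_G(r)$ if $G$ has type B or C, and of weight $n-1-w_G(r)$ if $G$ has type A or D.
\item[(P2)] If $n-w_G(r)$ is odd, then $r$ has two non-adjacent partners. In types B and C we use the two classes of weight $n-w_G(r)$. In types A and D we use the class in (P1) and a class of weight $n-w_G(r)$, with the appropriate sign in type D.
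\end{itemize}

Let $r$ be a middle prime with partner $s$. Both are good by~\eqref{eq:good}, so they are adjacent in $\Gamma(S)$. By~\eqref{eq:scale}, we have $m/3<w_S(r)<0.485m<w_S(s)$. So Lemma~\ref{lem:adj} leaves two possibilities. Either $r$ merges into $s$ with respect to $S$, in which case $w_S(s)=2w_S(r)<0.97m$, or
\begin{equation}\label{eq:blocks}
\text{the natural module of $S$ contains the sum of a block for $r$ and a block for $s$.}
\end{equation}
Note also that, by~\eqref{eq:scale}, every good prime with $S$-weight in $(0.4m,0.45m)$ is a middle prime.

Suppose that $p^*\ne v$. Then $p^*$ does not divide $|K|$. If $p^*$ is not a field prime, then $w_S(p^*)=O(1)$; for good $p^*$ this follows from \eqref{eq:scale}, as $w_G(p^*)=1$. The same bound holds if $p^*$ is at most an absolute constant $C$, to be chosen below, because $w_S(p^*)<p^*$. So one of the following three cases occurs.

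In the first two cases, \eqref{eq:blocks} holds for all $r$ and $s$ as above. Otherwise, an element of order $rs$ would be supported on a single block of size less than $0.97m$. It would commute with an element of order $p^*$ supported on a complement, and $\{p^*,r,s\}$ would be a face.

\subsubsection{The sub-case where $S$ has type A and $w_S(p^*)=1$}
Choose a middle prime $r$ with two non-adjacent partners, using (P2). These partners lie in distinct $S$-classes, so they have distinct $S$-weights. Hence one of them, $s$ say, satisfies $w_S(r)+w_S(s)<m$. We may therefore add a block of size $1$ to the two blocks in~\eqref{eq:blocks}. Consider the matrices that act as scalars of order dividing $p^*$ on each of these three blocks, and trivially on a complement. Those of determinant $1$ form a group of order at least $(p^*)^2$, which contains a non-scalar matrix. It commutes with an element of order $rs$ supported on the first two blocks. So $\{p^*,r,s\}$ is a face, a contradiction.

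\subsubsection{The remaining sub-cases with $w_S(p^*)=O(1)$}
We choose a prime $r$, principal for $S$, with $w_S(r)\in(0.4m,0.45m)$, as follows. If $p^*$ is odd, we require that $w_S(r)$ be an odd multiple of $w_S(p^*)$ and that $\delta_S(r)=\delta_S(p^*)$. Then $p^*$ merges into $r$. If $p^*=2$, then $u$ is odd and $S$ is not of type A, and we require that $w_S(r)$ be odd and $\delta_S(r)\equiv u\pmod4$. Then the torus of a block for $r$ has order divisible by $4$.

In either case this torus contains an element of order $p^*$ that yields an element of order $p^*$ in $S$. Indeed, it has determinant $1$ in type A because $w_S(p^*)\ge2$, and it lies in $\Omega$ in the orthogonal case because it is a square. If $s$ is a partner of $r$, then \eqref{eq:blocks} shows that $\{p^*,r,s\}$ is a face, a contradiction.

\subsubsection{The sub-case where $p^*>C$ is a field prime}
Let $r$ range over the subfield primes for $p^*$, other than $p^*$, with $S$-weight in $(0.4m,0.45m)$. These are good middle primes. By~\eqref{eq:scale}, their $G$-weights take at least $\gamma n$ values, for an absolute constant $\gamma>0$. So (P1) provides at least $\gamma n$ distinct $G$-classes of partners. There are no edges between these $G$-classes, so no two of them meet the same $S$-class. At most $2m/C$ of the $S$-classes in $\pi(S)$ have weight divisible by $p^*$. Hence, if $C$ is large enough, one of our primes $r$ has a $G$-class of partners containing a prime $s$ whose $S$-class has weight coprime to $p^*$ and does not contain $p^*$.

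Let $s'$ be a subfield prime in the $S$-class of $s$. It is good, and it is equal or adjacent to $s$. We have $0.51n<w_G(s)<0.64n$, and $w_G(s')\ge n/2-O(1)$ by~\eqref{eq:scale}. So Lemma~\ref{lem:adj}(ii) forces $s'$ to lie in the $G$-class of $s$, and $s'$ is a partner of $r$. The primes $r$ and $s'$ are adjacent in $\Gamma(S)$, and they have the same weights and signs for $S_{p^*}$ as for $S$. By Lemma~\ref{lem:adj}, they are adjacent in $\Gamma(S_{p^*})$. Now $\{p^*,r,s'\}$ is a face by~\eqref{eq:field}, a contradiction.

\medskip
Thus $p^*=v$. Together with Lemma~\ref{lem:vgroup}, this proves Theorem~\ref{thm:char}.

\section{Proof of Theorem~\ref{thm:main} --- The recognisable groups}\label{s:rec}

We keep the notation of Section~\ref{s:char}, with $\psi$ the identity. Thus $K=O_p(H)$, and $S$ is a classical group of rank $m$ over $\F_u$, where $u=p^e$. We begin by identifying $S$.

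\begin{lemma}\label{lem:type}
Either $S\cong G$, or $q$ is odd and $\{S,G\}=\{\Omega_{2n+1}(q),\PSp_{2n}(q)\}$.
\end{lemma}

\begin{proof}
Let $N$ and $N-\Delta$ be the two largest values of $\ord_r(p)$ for $r\in\pi(G)\setminus\{p\}$. By Zsigmondy's theorem, they are as in Table~\ref{tab:N}. The primes attaining these values have $G$-weight greater than $n/2$, so they lie in $\pi(S)$ by~\eqref{eq:good}. As $\pi(S)\subseteq\pi(G)$, the group $S$ has the same invariants $N$ and $\Delta$.

\begin{table}[ht]
\begin{tabular}{lll}
\toprule
Group & $N$ & $\Delta$\\
\midrule
$\PSL_n(q)$ & $fn$ & $f$\\
$\PSU_n(q)$, $n$ odd & $2fn$ & $4f$\\
$\PSU_n(q)$, $n$ even & $2f(n-1)$ & $4f$\\
$\Omega_{2n+1}(q)$, $\PSp_{2n}(q)$, $\mathrm{P}\Omega_{2n}^-(q)$ & $2fn$ & $2f$\\
$\mathrm{P}\Omega_{2n}^+(q)$ & $2f(n-1)$ & $2f$\\
\bottomrule
\end{tabular}
\smallskip
\caption{The invariants $N$ and $\Delta$, where $q=p^f$.}\label{tab:N}
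\end{table}

The unitary groups are those for which $N/\Delta$ is not an integer, so $S$ is unitary if and only if $G$ is. Comparing the values of $N/\Delta$ now gives $|m-n|\le1$. Then $c_S=c_G$ by~\eqref{eq:scale}, so $S$ is linear if and only if $G$ is. Comparing the values of $\Delta$ gives $u=q$. Hence weights and signs are the same for $S$ as for $G$, and we drop the subscripts.

Consider the edges $\{r,s\}$ with $n/3<w(r)<w(s)<2w(r)$. By~\eqref{eq:good}, these are the same in $\Gamma(S)$ as in $\Gamma(G)$. By Lemma~\ref{lem:adj}(ii), the largest value of $w(r)+w(s)$ on these edges is the rank. (In type D, take $w(r)$ odd, so that the sign of $r$ can be chosen freely.) So $m=n$. Outside type A, the set of values of $\delta(r)\delta(s)$ on the edges with $w(r)+w(s)=n$ is $\{\eps\}$ for $\mathrm{P}\Omega_{2n}^\eps(q)$, and is $\{1,-1\}$ in types B and C. The lemma follows.
\end{proof}

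The two remaining groups are separated by a single triangle.

\begin{lemma}\label{lem:BC}
Let $q$ be odd. There is a principal prime $r$ of weight $n-1$ with $q^{n-1}-\delta(r)\equiv2\pmod4$. For such a prime, $\{2,p,r\}$ is a face of $\PSp_{2n}(q)$ but not of $\Omega_{2n+1}(q)$.
\end{lemma}

\begin{proof}
If $n-1$ is even, then the sign $-1$ satisfies the congruence. If $n-1$ is odd, then both signs are available. So $r$ exists. In $\Sp_{2n}(q)$, an element of order $r$ centralises a subgroup $\Sp_2(q)$, which has an element of order $2p$ and meets the centre trivially. This gives the face.

In $\SO_{2n+1}(q)$, the centraliser of an element of order $r$ is $C_{q^{n-1}-\delta(r)}\times\SO_3(q)$. As $\SO_3(q)$ has no element of order $2p$, the involution in a cyclic group of order $2pr$ must be $-1$ on the block for $r$ and trivial on its orthogonal complement. This involution lies in $\Omega_{2n+1}(q)$ only if $q^{n-1}\equiv\delta(r)\pmod4$.
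\end{proof}

Since every face of $S$ is a face of $H$, we conclude that either $S\cong G$, or $S$ has type B and $G$ has type C.

We next show that $K=1$, apart from the exceptions in Theorem~\ref{thm:main}. Suppose that $K\ne1$, and let $V$ be a composition factor of the $S$-module $(K/\Phi(K))\otimes\overline{\F}_p$. We shall find a set $\sigma$ of at most two odd primes other than $p$ such that $\sigma\cup\{p\}$ is not a face of $G$, and an element $g\in\hat S$, whose order modulo the centre is the product of the primes in $\sigma$, that fixes a non-zero vector of $V$. By coprime action, $\sigma\cup\{p\}$ is then a face of $H$, which is a contradiction. By Lemma~\ref{lem:weights}, a semisimple element fixes a non-zero vector of $V$ if it has eigenvalue $1$ on every minuscule module.

\subsection{The case $S=\PSL_n^\eps(q)$}
If $n$ is odd, let $\sigma$ consist of one prime of weight $a=n-1$. If $n$ is even, write $n-1=a+b$ with $a$ even and $b<a<2b$, and let $\sigma$ consist of primes of weights $a$ and $b$. By Lemma~\ref{lem:triple}, $\sigma\cup\{p\}$ is not a face of $G$. Let $g$ act with order $r$ on one block for each $r\in\sigma$, and trivially on the remaining $1$-space.

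The minuscule modules are the exterior powers of the natural module. Since $a$ is even, the eigenvalues of $g$ on the block of size $a$ form $a/2$ mutually inverse pairs. Also, $a\ge n/2$ and $g$ has eigenvalue $1$. So for each $k\le n/2$, some $k$ of the eigenvalues of $g$ have product $1$. The same holds for $k>n/2$, because $\det g=1$.

\subsection{The cases $S=\Omega_{2n+1}(q)$ and $S=\mathrm{P}\Omega_{2n}^\eps(q)$}
Let $j=n$ in type B and $j=n-1$ in type D. If $j$ is odd, let $\sigma$ consist of one prime of weight $j$ and sign $+1$. If $j$ is even, write $j=a+b$ with $a$ and $b$ odd and $a<b<2a$, and let $\sigma$ consist of primes of weights $a$ and $b$ and sign $+1$. By Lemma~\ref{lem:triple}, $\sigma\cup\{p\}$ is not a face of $G$. This includes the case in which $G$ has type C.

We can choose $g$ in the subgroup $\mathrm{SL}_j(q)$ of a Levi subgroup of $\hat S$. In the usual notation, the weight $\frac12(e_1+\dots+e_n)$ in type B, and the weights $e_n$ and $\frac12(e_1+\dots+e_{n-1}\pm e_n)$ in type D, vanish on a maximal torus of $\mathrm{SL}_j$. Every minuscule module has one of these weights, so $g$ has eigenvalue $1$ on it.

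\subsection{The case $S=\PSp_{2n}(q)$}
Here $G\cong S$, and we may assume that $p\ge5$, or that $p=3$ and some odd prime $k<n/2$ does not divide $f$. If $p\ge5$, put $k=1$ and $x=3$. If $p=3$, let $x$ be a primitive prime divisor of $3^k-1$. In both cases $w(x)=k$. Choose a prime $r$ of weight $n-k$ into which $x$ does not merge: the sign $-1$ will do unless $\delta(x)=-1$ and $n-k$ is odd, in which case we take the sign $+1$. Put $\sigma=\{x,r\}$.

The centraliser of an element of order $r$ in $\Sp_{2n}(q)$ is $C_{q^{n-k}-\delta(r)}\times\Sp_{2k}(q)$. The first factor has order coprime to $px$, and the second has no element of order $px$. So $\sigma\cup\{p\}$ is not a face of $G$.

Let $g$ act with order $x$ on a block for $x$ and with order $r$ on a block for $r$, and let $\zeta$ be an eigenvalue on the first block. By the choice of $x$, the residue of $p$ modulo $x$ lies in the group generated by $q$ and $-1$. So the set of eigenvalues on the first block is invariant under inversion and under $p$th powers. The only minuscule module is the natural one. By Lemma~\ref{lem:weights}, $g$ therefore has both eigenvalues $\zeta$ and $\zeta^{-1}$ on each tensor factor of $V$ for which $\lambda$ is outside the root lattice. It has eigenvalue $1$ on the other factors. The number of factors of the first kind is even, because the centre of $\Sp_{2n}(q)$ acts trivially on $V$. So $g$ has eigenvalue $1$ on $V$.

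\subsection{The case $S=\Omega_{2n+1}(q)$ and $G=\PSp_{2n}(q)$}\label{ss:BC}
It remains to exclude this case, in which we now know that $H\le\Aut(S)$. Let $r$ be as in Lemma~\ref{lem:BC}. Then $H\setminus S$ contains an element $h$ of order $2pr$, whose $r$-part lies in $S$.

If the $p$-part of $h$ were outside $\SO_{2n+1}(q)$, then it would be conjugate to a field automorphism, and $r$ would divide $|\Omega_{2n+1}(q^{1/p})|$. This is impossible, as $\ord_r(p)\ge f(n-1)>2nf/3$. If the $2$-part of $h$ were outside $\SO_{2n+1}(q)$, then $q$ would be a square and $r$ would divide $|\Omega_{2n+1}(q^{1/2})|$. But then $\delta(r)=-1$ and $\ord_r(p)=2f(n-1)>nf$, which is again impossible. Hence $h\in\SO_{2n+1}(q)$, and so $H$ contains $\SO_{2n+1}(q)$.

This group has tori of the even orders $q^n\pm1$, so $2$ is adjacent in $\Gamma(H)$ to every prime of weight $n$. In $\Gamma(G)$, the vertex $2$ is adjacent to every prime of weight $n-1$. This contradicts Lemma~\ref{lem:adj}(iv), and completes the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:simple} is the special case in which $H$ is simple.

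\begin{remark}\label{rem:prime}
The last paragraph applies equally to $\SO_{2n+1}(q)$ when $G=\Omega_{2n+1}(q)$, and to $\mathrm{PGSp}_{2n}(q)$ when $G=\PSp_{2n}(q)$ with $q$ odd. Over a prime field these are the only almost simple groups with socle $G$ other than $G$. So if $p$ is an odd prime, $n\ge n_0$, and $G=\Omega_{2n+1}(p)$ or $\PSp_{2n}(p)$ is not degenerate, then $G$ is the only group $H$ with $\Pi_3(H)=\Pi_3(G)$. This is so although these two groups have the same prime graph and the same order.
\end{remark}

\end{document}
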